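\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\dd{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\begin{document}

\begin{center}
{\Large\bf Galileon reductions and regular solutions\\[2pt] for arbitrary symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reduce the maximal Galileon equation, in any dimension, by an arbitrary Lie algebra
of affine symmetries. Unless it is empty, the result is a lower-dimensional Hessian
equation up to a contact transformation, and we give its general local solution. For
Poincar\'e symmetries, a change of variables alone suffices if and only if the orbits
are non-null and twist-free. We then prove a Birkhoff theorem: an everywhere $C^2$
solution with an irreducible group of spatial reflection symmetries, even a finite one,
is either static up to a term linear in time, or spatially constant. We also find all
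everywhere analytic solutions that are axially symmetric, or that decay at spatial
infinity.
\end{abstract}

\section{Introduction}

Maximal Galileons are easy to define, but their general solution is known only
implicitly~\cite{Chaundy,Fairlie}, so one looks to symmetry for something more concrete.
Deser and Franklin~\cite{DF} found that spherical, axial and similar configurations obey
the original equation in fewer variables. Their general argument uses coordinates whose
only connection components carry one radial and two angular indices, and this restricts
the symmetry. They left open light-cone reductions and the existence of solutions with
good asymptotic behavior. Other reductions have been obtained one subalgebra at a time in
$D=4$~\cite{Fed}, and the factorization of invariant Hessians is familiar in the theory
of symmetric spaces~\cite{Biel}.

Here we treat all symmetries and dimensions together, with three main results. The first
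(I) reduces and solves the equation for every affine symmetry algebra. The second (II)
determines exactly which Poincar\'e symmetries give a reduction of the kind found
in~\cite{DF}; its new content is that no others do, in any variables. The third (III)
constrains symmetric solutions that are regular everywhere, and yields a Birkhoff theorem.

The model~\cite{DDE} has action $\int d^Dx\,\phi\det(\phi_{,\mu\nu})$ and field equation
\begin{equation}\label{eom}
\det H=0,\qquad H_{\mu\nu}\equiv\phi_{,\mu\nu}.
\end{equation}
This says that the components $p_\mu\equiv\phi_{,\mu}$ have vanishing Jacobian. It involves
no metric, so any affine vector field $\xi(x)=F_\xi x+b_\xi$ generates a symmetry. An
invariant field obeys $p\cdot\xi=0$, and one differentiation gives
\begin{equation}\label{key}
H\xi=-F_\xi^{T}p .
\end{equation}
Along the orbits, then, second derivatives are fixed by first ones. Sections 2--4 are
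local, concern smooth fields, and rest on this identity. We start with an example.

\section{Helical symmetry}

We first show that a screw motion does not give the lower-dimensional Hessian equation in
its natural variables. In $D=4$ take $\xi=\dd_z+\kappa\,\dd_\theta$ with $\kappa\neq0$, so
that $\phi=\psi(t,\rho,\chi)$, $\chi=\theta-\kappa z$. The frame
$(\dd_t,\dd_\rho,-\dd_z/\kappa,\xi)$ has volume $\rho$. On its first three vectors $H$ is
the $3\times3$ matrix $\psi_{ij}$. By \eqref{key}, the only other nonzero entries are
$H(\xi,\dd_\rho)=-\kappa\psi_\chi/\rho$ and $H(\xi,\xi)=\kappa^2\rho\,\psi_\rho$. Hence
\begin{equation}\label{screw}
\det H=\kappa^2\left[\frac{\psi_\rho}{\rho}\,\det\psi_{ij}
-\frac{\psi_\chi^2}{\rho^4}\left(\psi_{tt}\psi_{\chi\chi}-\psi_{t\chi}^2\right)\right].
\end{equation}
The second term matters: $\psi=(t^2+\chi^2)/2$ has $\det\psi_{ij}=0$, but
$\det H=-\kappa^2\chi^2/\rho^4$. Section 4 will show that no change of variables removes it.

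The equation can be solved nonetheless. With $p_t=\psi_t$, $j=\psi_\chi$ and
$p_\perp^2=\psi_\rho^2+\psi_\chi^2/\rho^2$, it is again a Jacobian:
\begin{equation}
\det H=\frac{\kappa^2}{2\rho}\,\frac{\dd(p_t,\,p_\perp^2,\,j)}{\dd(t,\rho,\chi)} .
\end{equation}
All three quantities are constant for the fields
\begin{equation}\label{screwsol}
\psi=p_t\,t+j\chi+\sqrt{p_\perp^2\rho^2-j^2}+j\arcsin\frac{j}{p_\perp\rho}-g .
\end{equation}
Now let the four constants $(p_t,p_\perp,j,g)$ depend on two parameters, and fix these by
making \eqref{screwsol} stationary. First derivatives keep their form, so $p_t,p_\perp,j$
are functionally dependent and \eqref{eom} holds. This is Chaundy's envelope
construction~\cite{Chaundy}, with \eqref{screwsol} in place of linear functions.

\section{General symmetries}

Let $\g$ be any Lie algebra of affine vector fields. We work where the tangent space $T$
to its orbits has maximal dimension $d$, with $0<d<D$. There are then $k=D-d$ independent
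analytic invariants $q^i$, and $\phi=\psi(q)$, $p=\psi_i\,dq^i$. Choose a frame consisting of
vectors $n_i$ with $dq^j(n_i)=\delta^j_i$ and generators $\xi_\alpha$ spanning $T$. By
\eqref{key}, in this frame
\begin{equation}\label{block}
H\doteq\begin{pmatrix}\psi_{ij}+G_{ij}&C\\ C^T&B\end{pmatrix},\qquad
\begin{aligned}
G_{ij}&=\psi_l\,q^l_{,\mu\nu}\,n_i^\mu n_j^\nu,\\
C_{i\alpha}&=-p\cdot F_\alpha n_i,\qquad B_{\alpha\beta}=-p\cdot F_\alpha\xi_\beta .
\end{aligned}
\end{equation}
Hessians at points of the same orbit are congruent, so we may evaluate everything on one
slice transverse to the orbits. Then $G,C,B$ depend only on the \emph{data}
$(q^i,\psi_i)$, and are linear in $\psi_i$. Where $\det B\ne0$,
\begin{equation}\label{schur}
\det H=J^{-2}\det B\,\det(\psi_{ij}-A_{ij}),\qquad A=CB^{-1}C^T-G,
\end{equation}
with $J$ the volume of the frame.

Call a datum \emph{effective} if the determinant of \eqref{block} is nonzero for some
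$\psi_{ij}$. At other data, \eqref{eom} imposes no condition. By analyticity, the effective
data over a connected chart are either absent, as when $\g$ contains a translation, or
open and dense. Our first result is the following.

\medskip\noindent
(I) \emph{Near an effective datum, the action $\delta p=-F_\xi^Tp$ has exactly $k$
independent invariants $P_a(p)$. They are the momenta of a contact transformation
$(q^i,\psi,\psi_i)\to(Q^a,\Psi,P_a)$ that takes the reduced equation to}
\begin{equation}\label{contact}
dP_1\wedge\dots\wedge dP_k=0 ,
\end{equation}
\emph{that is, to $\det(\dd^2\Psi/\dd Q^a\dd Q^b)=0$ wherever the $Q^a$ serve as
coordinates.}

\medskip
The idea is that of symplectic reduction~\cite{MW}, but a direct proof is short. Take an
invariant field $\phi_0$ with the given datum and nonsingular Hessian. Its gradient map
$x\to p$ is locally invertible, and by \eqref{key} it carries $\xi$ to $-F_\xi^Tp$. The
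nearby orbits in $p$-space therefore have dimension $d$, and there are $k$ invariants $P_a$.
For any invariant field with nearby data, \eqref{key} shows that $H$ maps $T$ onto the
tangent space of the $p$-orbit, hence isomorphically. The map induced on the quotient
spaces is $\dd P_a/\dd q^i$, so
\begin{equation}\label{rank}
\operatorname{rank}H=d+\operatorname{rank}\left(\dd P_a/\dd q^i\right).
\end{equation}
This proves that \eqref{eom} is equivalent to \eqref{contact}.

Next let $\sigma(p)$ be the Legendre transform of $\phi_0$. Invariance of $\phi_0$ reads
\begin{equation}\label{sigma}
p\cdot\xi(\dd\sigma/\dd p)=0\qquad\hbox{for all }\xi\in\g .
\end{equation}
Subtract this from $p\cdot\xi(x)=0$. We find that $x-\dd\sigma/\dd p$ annihilates every
$F_\xi^Tp$, so there are unique $Q^a$ with
\begin{equation}\label{Q}
x=\dd\sigma/\dd p+Q^a\,\dd P_a/\dd p .
\end{equation}
On the space of pairs $(x,p)$ with $p\cdot\xi(x)=0$, the function
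$W=\sigma-p\cdot x+Q^aP_a$ then obeys $dW=P_a\,dQ^a-\psi_i\,dq^i$. Thus
$dP_a\wedge dQ^a=d\psi_i\wedge dq^i$. The $k$th exterior power of this equality shows that
$(dQ,dP)$ and $(dq,d\psi_i)$ have the same span. So $(Q,P)$ are coordinates on the space of
data, and $W$ is a function there. Putting $\Psi=\psi+W$ gives
$d\Psi-P_a\,dQ^a=d\psi-\psi_i\,dq^i$, which proves (I).

The general solution follows at once. Consider a solution near a point where its datum is
effective and its Hessian has locally constant rank. [The latter holds on a dense open
set.] Its $P_a$ fill out a submanifold $\mathcal M$ of dimension less than $k$, and by
\eqref{rank} its gradient fills out an open part of $P^{-1}(\mathcal M)$. By \eqref{Q},
$d(p\cdot x-\phi-\sigma)=Q^adP_a$, so $p\cdot x-\phi-\sigma$ is a function $g$ on
$\mathcal M$. Differentiating this last statement gives $x\cdot dp=d\sigma+dg$ on
$P^{-1}(\mathcal M)$, that is,
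\begin{equation}\label{general}
\phi(x)=\mathop{\rm stat}_{P(p)\in\mathcal M}\big[\,p\cdot x-\sigma(p)-g(P(p))\,\big],
\end{equation}
where ``stat'' denotes a stationary value in $p$.

Conversely, choose $\mathcal M$ and $g$ freely. Any smooth branch $p(x)$ of stationary points
is the gradient of \eqref{general}. It lies in a proper submanifold, so \eqref{eom} holds,
and stationarity along the $p$-orbits together with \eqref{sigma} gives $p\cdot\xi(x)=0$.
Any solution of \eqref{sigma} can be used as $\sigma$, since two of them differ by a
function of the $P_a$. For linear symmetries we may take $\sigma=0$. For the screw,
$\sigma=p_z\beta/\kappa$, with $\beta$ the polar angle of $(p_x,p_y)$; eliminating $\beta$
gives \eqref{screwsol} with $j=-p_z/\kappa$.

\section{Poincar\'e symmetries}

The new variables in (I) involve derivatives of the field, while those of~\cite{DF} do not.
We now decide when derivatives can be avoided. We allow any \emph{point transformation},
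that is, any local change of the variables $(q^i,\psi)$, even one that mixes the field with
the coordinates. We ask only that the reduced equation and the Hessian equation in the new
variables admit the same $\psi_{ij}$ over some open set of $(q^i,\psi,\psi_i)$.

From now on indices are moved with the Minkowski metric, and $N=T^\perp$. The orbits are
\emph{non-null} if $N\cap T=0$, and \emph{twist-free} if the spaces $N$ are tangent to a
family of surfaces. Explicitly, these conditions are
\begin{equation}\label{crit}
\det(\xi_\alpha\cdot\xi_\beta)\neq0,\qquad
\xi_1\wedge\dots\wedge\xi_d\wedge d\xi_\alpha=0\quad\hbox{for all }\alpha .
\end{equation}
They are polynomial in $x$, so if they hold on one open set they hold on a dense one.

\medskip\noindent
(II) \emph{Let $\g$ be any subalgebra of the Poincar\'e algebra for which not every
invariant field is a solution. The reduced equation is point-equivalent to the
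$k$-dimensional Hessian equation if and only if the generic orbits are non-null and
twist-free.}

\medskip
Sufficiency is simple. Absence of twist means that $Y\cdot F_\xi X=0$ for vector fields
$X,Y$ in $N$. Then $\xi\cdot\nabla_XY=-Y\cdot F_\xi X=0$, so the surfaces tangent to $N$ are
pieces of planes. Take as our slice one of them, $\Sigma$, through a point carrying
effective data, and use its Cartesian coordinates as the $q^i$. Since $p$ lies in $N$, both
$C$ and $G$ vanish, and
\begin{equation}\label{factor}
\det H=J^{-2}\det B\,\det\psi_{ij}.
\end{equation}
No solution is lost by dropping $\det B$. Indeed, $\det B=0$ says that the vectors $F_\xi p$
span fewer than $d$ dimensions, which confines $p$ to a proper algebraic subset of the fixed
space $N$. But near any point where $\det\psi_{ij}\ne0$, the gradient $p$ sweeps out an
open subset of $N$.

Necessity takes longer. In Euclidean space one could show that the space of orbits is flat
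and appeal to O'Neill's curvature formula~\cite{ONeill}. In Minkowski space that would only
make the twist a null vector, and would not cover null orbits. We proceed in four steps.

\emph{First, $A_{ij}$ must be linear in $\psi_l$.} Let $Z(q,\psi)$ be the $k+1$ new
variables. The second derivatives of $Z(q,\psi(q))$ are $Z_\psi\psi_{ij}$ plus polynomials in
$\psi_l$. Their component transverse to the graph is found by applying the inverse Jacobian
matrix of $Z$ and then $d\psi-\psi_l\,dq^l$. So the Hessian equation in the new variables is
$\det(\psi_{ij}-\Pi_{ij})=0$, where $\Pi(q,\psi,\psi_l)$ is polynomial in $\psi_l$, and the
hyperplanes of $Z$-space obey $\psi_{ij}=\Pi_{ij}$.

Suppose that this equation and $\det H=0$ admit the same $\psi_{ij}$. On the line
$(\psi_{ij})=\Pi+s\,\mathbf 1-\operatorname{diag}(1,\dots,k)$, the determinant of
\eqref{block} then has exactly $k$ zeros. It has degree at most $k$ in $s$, and the
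coefficient of $s^k$ is $\det B$. So $\det B\ne0$ and \eqref{schur} applies. It follows that
$\det(\Pi-A+S)=0$ for every singular symmetric $S$. This forces $A=\Pi$: otherwise choose a
basis with $(\Pi-A)_{11}\ne0$, and take $S=\operatorname{diag}(0,s,\dots,s)$ with $s$ large.

The rational function $A$ is homogeneous of degree one in $\psi_l$, and we have just shown
it to be polynomial, so it is linear. The system $\psi_{ij}=A_{ij}$ is therefore linear, and
the hyperplanes supply $k$ solutions of it with independent gradients. Let
$y_a,y_b,\dots$ denote arbitrary constant linear combinations of these solutions, regarded
as invariant fields. Write $e_a$, $H_a$, $B_a$ for the gradient, Hessian and block $B$ of
$y_a$, and $\nabla_a$ for the derivative along $e_a$. The $e_a$ span $N$. At each point of a
small open set, generic $y_a$ has $\det B_a\ne0$, and then $H_a$ has rank $d$ because the
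Schur complement $\psi_{ij}-A_{ij}$ vanishes.

\emph{Second, the orbits are non-null and the twist is at most null.} By \eqref{key}, the
image of a generic $H_a$ consists of the vectors $F_\xi e_a$. These are orthogonal to $e_a$,
since $F_\xi$ is antisymmetric. Hence $H_ae_a=0$, for all $y_a$ by continuity. Polarizing this
relation, and differentiating it, we get
\begin{equation}\label{riccati}
H_ae_b=-H_be_a,\qquad \nabla_aH_a=-H_a^2 .
\end{equation}
The first equation makes all the $e_a\cdot e_b$ constant. It also makes $e_c\cdot H_ae_b$
antisymmetric in $(a,b)$; being symmetric in $(b,c)$, this quantity vanishes. Thus
\begin{equation}
L\equiv H_ae_b=-\tfrac12\,[e_a,e_b]
\end{equation}
lies in $T$, and the orbits are twist-free if every $L$ is zero. From \eqref{riccati} and
$\nabla_ae_b=-H_ae_b$,
\begin{equation}
\nabla_a\,(e_b\cdot H_a^m e_b)=-(m+2)\,e_b\cdot H_a^{m+1}e_b .
\end{equation}
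Starting from the constant $e_b\cdot e_b$, we obtain $e_b\cdot H_a^me_b=0$ for all $m\ge1$.
The cases $m=2,3,4$ say that $L$ and $H_aL$ have zero norm and are orthogonal. In Minkowski
space two such vectors are parallel.

If an orbit were null, some nonzero $e_b$ would lie in $N\cap T$. It would be null and
orthogonal to $L=H_ae_b$, so $L$ would be a multiple of $e_b$, and hence orthogonal to $T$.
Then $B_a$ would annihilate $e_b$ for every $y_a$, contrary to $\det B_a\neq0$.

\emph{Third, a nonzero twist requires a non-diagonalizable generator.} Suppose some $L$ is
nonzero. We can choose $y_1,y_2$ so that $L=H_1e_2\ne0$ and $\det B_1\ne0$ on an open set
$\mathcal O$. For $y_a$ in their span, the second step and \eqref{riccati} give
\begin{equation}
H_aL=\lambda_aL,\qquad \nabla_aL=-2\lambda_aL,\qquad \nabla_a\lambda_a=-\lambda_a^2 ,
\end{equation}
the last by differentiating the first. Here $\lambda_a$ is an invariant function, linear in
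$y_a$, and $\lambda_1\neq0$ because $\det B_1\ne0$. Polarization yields
\begin{equation}
\nabla_1\lambda_2=-\lambda_1\lambda_2+\omega,\qquad
\nabla_2\lambda_1=-\lambda_1\lambda_2-\omega
\end{equation}
for some invariant $\omega$. Now $[\nabla_1,\nabla_2]=-2\nabla_L$ kills invariant functions.
Applied to $\lambda_1$ and $\lambda_2$, it gives $\nabla_a\omega=-3\lambda_a\omega$. Applied to
$\omega$, it then gives $6\omega^2=0$. Consequently $-2\nabla_LL=-4\omega L=0$.

At a point of $\mathcal O$, choose $\xi\in\g$ whose value there is $L$. Every invariant vector
field $X$ obeys $\nabla_\xi X=F_\xi X$, so at that point
\begin{equation}
F_\xi\,e_1=\lambda_1L\ne0,\qquad F_\xi L=0 .
\end{equation}
Thus $F_\xi$ is not diagonalizable over $\mathbb C$. A Lorentz generator that annihilates a
timelike vector, or preserves two distinct null lines, is diagonalizable. So $F_\xi$
annihilates no timelike vector, and the only null line it preserves is that of $L$.

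\emph{Fourth, no algebra allows this.} Let $\h$ be the algebra of all the $F_\xi$. If $\h$
preserved the line of a null vector $\ell$, then $L$ would be parallel to this constant
vector throughout $\mathcal O$. Differentiating $\ell\cdot e_1=0$ would give $H_1\ell=0$,
contrary to $\lambda_1\ne0$.

So $\h$ preserves no null line, and all its invariant subspaces are nondegenerate.
Spacetime therefore splits orthogonally as $V_1\oplus V_2$, with $V_2$ Euclidean and $V_1$
irreducible and containing a timelike vector. Since $\h$ fixes no timelike vector and no
null line, $\dim V_1\ge3$. We now use the theorem~\cite{DSO} that the only subalgebra of
$\so(1,n)$ acting irreducibly on $\mathbb R^{1,n}$ is $\so(1,n)$ itself. It shows that $\h$
projects onto $\so(V_1)$. This algebra is simple and noncompact, so it is not a quotient of
any subalgebra of $\so(V_2)$. The elements of $\h$ that act trivially on $V_2$ thus form a
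nonzero ideal of $\so(V_1)$, hence all of it.

Also $\g\cong\h$, because a translation in $\g$ would be annihilated by $B_1$. Thus
$\g=\so(V_1)\oplus\mathfrak k$. The first summand is semisimple, so it fixes a point, which
we take as origin. Then $\mathfrak k$, which commutes with it, acts on $V_2$ alone. Writing
$x=x_1+x_2$, we may take as invariants $x_1^2$ and certain functions of $x_2$. Their
gradients span $N$ and have commutators in $V_2$, so $L\in\mathbb Rx_1+V_2$. But
$L\cdot x_1=0$, so $L\in V_2$ wherever $x_1^2\ne0$. A nonzero null vector cannot lie in
$V_2$. This contradiction shows that the twist vanishes, and proves (II).

The criterion is easy to apply. For one generator, $\xi\wedge d\xi=0$ means
$F\wedge F=0=b\wedge F$. Apart from translations, this leaves a rotation in one plane, a
boost, or a null rotation, each about a suitable origin. Screws, rigidly rotating patterns
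and simultaneous rotations in two planes all fail the test.

For a light-cone family that passes it, take $ds^2=-2\,du\,dv+dx_i\,dx_i$ and the $D-2$
commuting generators $\xi_i=(u-c_i)\dd_i+x_i\dd_v$, with arbitrary constants $c_i$. Here
$\Sigma$ is the plane $x_i=0$, and for $\phi=\psi(u,w)$,
\begin{equation}
w=v-\sum_i\frac{x_i^2}{2(u-c_i)},\qquad
\det H=\left(\psi_{uu}\psi_{ww}-\psi_{uw}^2\right)\prod_i\frac{\psi_w}{c_i-u}.
\end{equation}
In particular, any function of a linear combination of $u$ and $w$ is a solution.

Finally, the twist-free compact connected linear groups are those called \emph{polar}. By
Dadok's theorem~\cite{Dadok}, they have the same orbits as isotropy representations of
symmetric spaces. For them $\Sigma$ extends to a subspace that meets every orbit, and $\psi$
is invariant under the Weyl group. This is a finite reflection group, irreducible if the
representation is.

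\section{Regular solutions}

Formula \eqref{general} is local, and waves such as $\Phi(at+br)$ are generally singular at
$r=0$. We now consider \emph{regular} solutions, meaning $C^2$ on all of $\mathbb R^D$. For
$D=2$, the Hessian of a regular solution annihilates a constant nonzero vector; this is the
cylinder theorem of Hartman and Nirenberg~\cite{HN}. For $D\ge3$ that statement is
false~\cite{Sack}, as $x\cos z+y\sin z$ shows. Reflection symmetry provides a substitute in
every dimension. By a reflection we mean an affine involution whose fixed points form a
hyperplane, its mirror.

\medskip\noindent
(III) \emph{Let a regular solution be invariant under a set of reflections, and call a
subspace stable if their linear parts all preserve it. Then at every point $\ker H$ contains
a nonzero stable subspace.}

\medskip
We need a standard fact about kernels~\cite{CL,HN}, which we rederive in the form required.
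Let $H$ have constant rank $r$ on an open set. Near any of its points, split $x=(x',x'')$ so
that the $r$ directions $x'$ are complementary to $K=\ker H$. The block $M=\phi_{x'x'}$ is then
invertible. The partial Legendre transform $\Lambda(p',x'')=p'\cdot x'-\phi$ is $C^2$, with
$\Lambda_{p'}=x'$ and $\Lambda_{x''}=-\phi_{x''}$. Its second derivative $\Lambda_{x''x''}$ is
minus the Schur complement of $M$ in $H$, which is zero. Hence
\begin{equation}\label{leg}
\Lambda=\Lambda_0(p')+x''\cdot\Lambda_1(p'),\qquad M^{-1}=\Lambda_{p'p'} .
\end{equation}
At fixed $p'$, the whole gradient is constant, while $x'$ and $M^{-1}$ are affine in $x''$. So
the kernel is locally constant along the plane $x+K$, and $M^{-1}$ is affine there.

Now follow a line in this plane for as long as it stays in our open set. If it reaches the
boundary, then $M^{-1}$, being affine, stays bounded, and $M$ is still invertible at the
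endpoint. The kernel there contains $K$ by continuity and has no larger dimension, so
\emph{it is still $K$}.

To prove (III), let $U$ be the set where it fails. This set is open, because a limit of stable
subspaces is stable. Suppose $U$ is not empty. Let $r<D$ be the largest rank of $H$ on $U$, and
$U_r\subset U$ the open set where it is attained. Take $x\in U_r$ with kernel $K$. A line from
$x$ along $K$ cannot leave $U_r$: at a first point of exit the kernel would still be $K$, which
would place that point in $U_r$. So the kernel equals $K$ on the entire plane $x+K$.

Consider any one of the reflections. If the plane misses its mirror, then $K$ is parallel to the
mirror and is left fixed. If the plane meets the mirror, then at a common point the reflection
preserves $H$, and hence $K$. So $K$ is itself a nonzero stable subspace, contrary to $x\in U$.
This proves (III).

Our Birkhoff theorem is a direct consequence. \emph{If a regular solution is invariant under a
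nonempty set of spatial reflections whose linear parts act irreducibly on space, then}
\begin{equation}\label{birk}
\phi=f(\mathbf x)+c\,t\qquad\hbox{\emph{or}}\qquad\phi=g(t).
\end{equation}
For a nonzero stable subspace now contains either the time axis or all of space. In both cases
$\phi_{,ti}=0$, so $\phi=f(\mathbf x)+g(t)$. If $\ddot g\ne0$ at some time, then at that time the
kernel must contain all of space at every $\mathbf x$. So $f$ is affine, and by invariance
constant. Conversely, both forms in \eqref{birk} solve \eqref{eom}.

Spherical symmetry is the simplest instance, and can also be deduced from~\cite{HN}. The abundance
of time-dependent spherical solutions in~\cite{DF} thus depends on allowing singularities. But
\eqref{birk} needs far less symmetry: in $D=4$, the reflections of a tetrahedron suffice. It also
holds for every polar group acting irreducibly on space, since by \eqref{factor} and the remark
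after it, $\psi$ is then a regular, Weyl-invariant solution. As an algebraic application, take
the permutations of $x^1,\dots,x^D$, with $\sum x^\mu$ in the role of $t$. We learn that a real
symmetric form with vanishing Hessian is independent of one variable after a linear substitution.
Without symmetry this is Hesse's claim, which fails in five or more variables~\cite{GN}.

Irreducibility alone would not give \eqref{birk}, as an invariant from the tables of Sato and
Kimura~\cite{SK} shows. The group $USp(4)\times SO(3)$ acts irreducibly on the $24$-dimensional
real space of triples $X_i\in\mathbb C^4$. Let $\Omega$ be the symplectic form and
$s_i=\frac12\epsilon_{ijl}\Omega(X_j,X_l)$. The gradient of $s_is_i$ depends only on the vectors
$\epsilon_{ijl}s_iX_l$. These are unchanged by $X_l\to X_l+s_lY$ whenever $\Omega(Y,X_i)=0$ for all
$i$, and a nonzero such $Y$ always exists. So $\phi=t^2+\operatorname{Re}(s_is_i)$ is a regular
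invariant solution of neither type in \eqref{birk}.

Axial symmetry, the other case solved in~\cite{DF}, leaves more freedom. \emph{The everywhere
analytic solutions $\phi=\psi(t,z,\rho)$ are exactly those of the forms}
\begin{equation}\label{axial}
f(t,z),\qquad f(\alpha t+\beta z,\rho)+\gamma t+\delta z,\qquad
t\,a(\rho)+z\,b(\rho)+c(\rho),
\end{equation}
\emph{with all functions analytic and even in $\rho$.} Each of these has $\det\psi_{ij}=0$.
Conversely, apply (III) to $\psi$ and the reflection $\rho\to-\rho$. At each point the kernel
contains either $\dd_\rho$ or a nonzero vector in the $(t,z)$ plane. Each alternative is a set of
analytic equations, so one of them holds everywhere. The first makes $\psi_\rho$ constant, hence zero
by evenness, and gives the first form.

In the second alternative, let $I,J$ range over $(t,z)$. If $\psi_{IJ}\equiv0$ we have the third
form. Otherwise work near a point where $\psi_{IJ}\ne0$. Each slice of fixed $\rho$ is a regular
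two-dimensional solution, so by~\cite{HN} the kernel vector $v^I$ can be taken to depend on $\rho$
alone. It obeys $v^I\psi_{IJ}=0=v^I\psi_{I\rho}$. Differentiating the first equation in $\rho$ and the
second in $x^J$ gives $(dv^I/d\rho)\,\psi_{IJ}=0$, so the direction of $v$ is constant. With $v$
normalized, $v^I\psi_I$ is then constant, locally and hence everywhere. This is the second form.

Finally, \eqref{leg} settles the question of decay at spatial infinity for analytic fields, with no
symmetry assumed. \emph{An everywhere analytic solution that tends to zero at spatial infinity at each
time is a rigidly moving lump, $\phi=f(\mathbf x-\mathbf vt)$.} The argument is the one familiar from
cylinder theorems for convex hypersurfaces~\cite{Sack}. Discarding $\phi\equiv0$, and shifting $t$ or
changing sign if need be, we may assume that $f=\phi(0,\cdot)$ has a positive maximum. For all small
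$\mathbf p$, the function $f-\mathbf p\cdot\mathbf x$ has a local maximum, and by Sard's theorem it is
nondegenerate for almost all such $\mathbf p$. So the spatial Hessian $M$ is definite on an open subset
of $t=0$.

There $H$ has the largest possible rank, $D-1$, so the kernel lines extend to all times. Taking $x''=t$
in \eqref{leg}, we see that $M^{-1}=\dd^2\Lambda_0+t\,\dd^2\Lambda_1$ is invertible for every real $t$.
Since $\dd^2\Lambda_0$ is definite, the two matrices can be diagonalized together, and this forces
$\dd^2\Lambda_1=0$. Thus $\dot\phi=-\Lambda_1=c-\mathbf v\cdot\nabla\phi$, locally and hence everywhere,
and decay requires $c=0$. [Analyticity is needed here: for $D\ge3$, two compactly supported lumps with
different velocities and disjoint world tubes can be added.]

\section{Summary}

Every nonempty affine reduction of the maximal Galileon is, at generic data, a Hessian equation up to a
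contact transformation, and is solved by \eqref{general}. Among Poincar\'e symmetries, condition
\eqref{crit} singles out exactly those for which a point transformation suffices. Regularity removes
most of the local freedom, leaving only \eqref{birk} for irreducible reflection or polar symmetry, and
only \eqref{axial} for analytic axial fields. We have not treated symmetries that also transform $\phi$,
nor classified the axial or decaying solutions that are smooth but not analytic. The coupling to gravity
also remains open.

\end{document}
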